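\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\oF}{\overline F}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\End}{End}
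\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[pr]{Example}
\newtheorem{question}[pr]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Galois representations in $\pi_1$ of $\bP^1\setminus\{0,1,\infty\}$]{Mixed Galois representations in class functions on the fundamental group of $\bP^1\setminus\{0,1,\infty\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $p$-adic Galois representation coming from geometry, possibly mixed and with an arbitrary Tate twist, embeds into the regular class functions on the pro-algebraic fundamental group of the thrice-punctured line if and only if it is the direct sum of a representation with finite image and a representation of positive weights. These representations therefore embed into the ring of regular functions at every base point. At a tangential base point, all representations coming from geometry embed.
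\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, $p$ a prime, and $T=\bP^1_F\setminus\{0,1,\infty\}$. For a base point $x$ of $T$, classical or tangential, put $\Pi_x=\pi_1^{\et}(T_{\oF},x)$. The matrix coefficients of the continuous $\bQ_p$-representations of $\Pi_x$ form the ring $\cO(\Pi_x)$ of regular functions on its pro-algebraic completion. Write $\cO(\Pi_x)^{\fin}$ for the union of its finite-dimensional $G_F$-stable subspaces. Petrov \cite[Theorem 1.2]{petrov} found a linear counterpart of Belyi's faithfulness theorem: if $x$ is tangential, then the semisimplification of $H^i_{\et}(X_{\oF},\bQ_p)$ is a subquotient of $\cO(\Pi_x)^{\fin}$ for every separated $F$-scheme $X$ of finite type.

Our aim is to keep the extension classes, to obtain subrepresentations, and to allow any base point. We use the subspace $\Cl(\Pi)\subset\cO(\Pi_x)$ of conjugation-invariant functions. As a $G_F$-module it does not depend on $x$.

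We say that a representation of $G_F$ \emph{comes from geometry} if it is a subquotient of a finite direct sum of groups $H^i_{\et}(X_{\oF},Y_{\oF};\bQ_p(j))$, where $X$ is separated of finite type over $F$, $Y\subset X$ is closed, and $j\in\bZ$. This includes the realizations of all Nori motives. The Frobenius eigenvalues of such a representation at almost all places are Weil numbers, so it has weights.

\begin{thm}\label{main}
For a representation $V$ of $G_F$ coming from geometry, the following are equivalent.
\begin{enumerate}[(i)]
\item $V$ embeds into $\Cl(\Pi)$.
\item $V$ is a subquotient of $\Cl(\Pi)^{\fin}$.
\item $V$ is the direct sum of a representation with finite image and a representation all of whose weights are $\geq1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{main cor}
\begin{enumerate}[(i)]
\item Let $x$ be any base point and $X$ a separated $F$-scheme of finite type. Put $V=H^i_{\et}(X_{\oF},\bQ_p)$ and let $W_0V$ be its weight zero part. Then $W_0V\oplus V/W_0V$, the semisimplification of $V$, and $V(-1)$ embed into $\cO(\Pi_x)$. If $X$ is smooth, so do $V$ itself and all $V(j)$ with $2j<i$.
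\item If $x$ is tangential, every representation coming from geometry embeds into $\cO(\Pi_x)$.
\end{enumerate}
\end{cor}

At a classical base point negative weights cannot occur, by results of Lafforgue and Pridham (see \cite{pridham} and \cite[Corollary 9.2]{petrov}). So only weight zero is left undecided there. Theorem \ref{main} shows that class functions cannot see a non-split extension by $W_0V$. At many classical base points other functions do see it.

\begin{thm}\label{minus one}
Let $x\in T(F)$ be of the form $\beta(-1)$, where $\beta:\bP^1_{\oF}\to\bP^1_{\oF}$ is finite, \'etale over $T$, and maps $\{0,1,\infty\}$ into itself. For example, $x$ can be $-1$, $2$, $1/2$, or any integer other than $0,1$ that is congruent to $0$ or $1$ modulo $4$. Then every $H^i_{\et}(X_{\oF},Y_{\oF};\bQ_p)$ is a subquotient of $\cO(\Pi_x)^{\fin}$.
\end{thm}

We do not know whether Theorem \ref{minus one} holds for all $x$.

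The closest earlier result is due to Buonerba \cite[Theorem 16.1]{buonerba}, who embeds the untwisted cohomology of smooth projective varieties into class functions. His theorem also applies to certain proper curves and triangle groups, which ours does not. We take two ideas from that work: encoding cohomology classes by invariant functions on a group of affine transformations, and transferring functions from a cover by making the supports of their conjugates disjoint. What is new in Theorem \ref{main} is the mixed case, the exact range of Tate twists, and the converse. Ayoub \cite[Corollary 4.47]{ayoub} proved that the motivic Galois group acts faithfully on the motivic fundamental group of $T$. That determines the Tannakian category generated by the functions, but it does not say which twists of a given object occur.

Two examples show where class functions come from and what they miss.

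\begin{example}
A rigid motion $v\mapsto gv+y$ of a three-dimensional Euclidean space is a screw motion, and its displacement along the axis is a conjugacy invariant. Up to a factor depending on $g$, this displacement is the polynomial $y\wedge(g-g^{-1})$, where the skew operator $g-g^{-1}$ is read as a bivector. Now let $\bL$ be a local system with monodromy in $SO_3$. A $1$-cocycle with values in $\bL$ is an action of the fundamental group by rigid motions, so it gives a class function. The same works in every odd rank, and is a polynomial form of the Margulis invariant \cite{margulis}. In rank one it says that a homomorphism to $\bQ_p$ is a class function.
\end{example}

\begin{example}
The group $H^1_{\et}(\bG_{m,\oF},\{1,2\};\bQ_p)$ is the non-split extension of $\bQ_p(-1)$ by $\bQ_p$ given by the Kummer class of $2$. By Theorem \ref{main} it is not a subquotient of $\Cl(\Pi)^{\fin}$, although its twist by $\bQ_p(-1)$ is a subrepresentation. By Theorem \ref{minus one} it is a subquotient of $\cO(\Pi_{-1})^{\fin}$.
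\end{example}

Here is an outline of the proof of Theorem \ref{main}. Belyi's theorem allows us to extend $F$ and to use class functions on the fundamental group of any curve. Exterior powers turn subquotients into subrepresentations, at the price of a large Tate twist. We then remove the excess twist one step at a time by taking residues along a boundary divisor. This gives the following presentation.

\begin{pr}[Proposition \ref{level one}]
After a finite extension of $F$, a representation of positive weights coming from geometry embeds into a direct sum of groups $H^{2k+1}(Z\setminus A,B\setminus A)(k)$. Here $Z$ is smooth projective of dimension $2k+1$, the divisor $A+B$ has simple normal crossings, and $B$ supports an ample divisor.
\end{pr}

Next we choose a Lefschetz fibration with zero fiber $B$. Its fibers have even dimension, so its vanishing cycles form an orthogonal local system. The first cohomology of this local system detects the part of positive weight. This step is a relative and mixed variant of the tube mapping of Clemens and Schnell \cite{schnell}. Finally, two middle convolutions make the rank odd, and the first example applies.

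\medskip
{\bf Notation.} We fix an embedding $\oF\subset\bC$. Base points of $T$ are defined over $F$. We write $\Pi=\Pi_x$ and $\tPi=\pi_1^{\et}(T,x)=\Pi\rtimes G_F$. The group $\tPi$ acts on $\cO(\Pi)$ by conjugation. Unless stated otherwise, cohomology is taken over $\oF$ with coefficients in $\bQ_p$. For a local system on an open subset of $\bP^1$, we denote by $I_a$ a geometric inertia group at $a$ and by $j_*$ the non-derived direct image.

\section{Class functions}

For a profinite group $\Gamma$, let $\cO(\Gamma)$ be the algebra of matrix coefficients of its continuous finite-dimensional $\bQ_p$-representations; see \cite[\S2]{petrov}. It contains the locally constant functions. If $H\subset\Gamma$ is an open subgroup, extension by zero maps $\cO(H)$ into $\cO(\Gamma)$, as one sees by inducing representations.

\begin{lm}\label{identity}
Let $W\subset\cO(\Gamma)$ be finite-dimensional. There is an open subgroup $\Gamma^0$ such that an element of $W$ which vanishes on a non-empty open subset of a coset of $\Gamma^0$ vanishes on the whole coset.
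\end{lm}

\begin{proof}
Choose a representation whose matrix coefficients contain $W$. Let $G$ be the Zariski closure of its image and $\Gamma^0$ the preimage of $G^0$. Every open subgroup of $\Gamma^0$ has Zariski dense image in $G^0$.
\end{proof}

The next proposition gives the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main}.

\begin{pr}\label{necessity}
Every finite-dimensional subquotient of $\Cl(\Pi)^{\fin}$ is the direct sum of a representation with finite image and a representation of positive weights.
\end{pr}

\begin{proof}
The property passes to subquotients, because the two summands have no common constituent. Take $x$ classical. By \cite[Lemma 2.8]{petrov}, a finite-dimensional subrepresentation of $\cO(\Pi)$ lies in $R^\vee$, where $R\subset\End(\bL_x)$ is the algebra spanned by the image of $\Pi$ for some local system $\bL$ on $T$. The class functions in $R^\vee$ form the dual of $R/[R,R]$.

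Write $R=S\oplus J$, where $J$ is the radical and $S$ is a semisimple subalgebra. Then
\[R/[R,R]=S/[S,S]\oplus J/[R,J].\]
All choices of $S$ are conjugate, and inner automorphisms act trivially on $R/[R,R]$. So both summands are $G_F$-stable. The first is isomorphic to the center of $R/J$, which has only finitely many algebra automorphisms.

It remains to see that $J$ has negative weights. Here we follow Pridham \cite{pridham}. We may take $\bL_x=R$, with $\Pi$ acting by left multiplication. At almost every place this local system specializes to one over the residue field with the same algebra $R$; see the proof of \cite[Corollary 9.2]{petrov}. By \cite[Corollaire VII.8]{lafforgue}, the specialization is, over $\overline{\bQ}_p$, a direct sum of mixed local systems twisted by characters of the Galois group of the residue field. The algebra $R$ preserves their weight filtrations. The elements of $R$ that kill the graded pieces form an ideal of negative weights. This ideal contains $J$, because pure local systems are geometrically semisimple \cite[3.4.1]{weil2}.
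\end{proof}

\section{Belyi's theorem and gluing}

We use Belyi's theorem \cite{belyi} in the form \cite[Corollary 3.2]{petrov}: every smooth curve over $\oF$ has a dense open subset that is finite \'etale over $T_{\oF}$. In this section we pass from open subgroups of $\tPi$ to $\tPi$ itself. This takes care of covers, field extensions and direct sums at the same time.

\begin{lm}\label{separation}
\begin{enumerate}[(i)]
\item Any non-empty open sets $O_1,\dots,O_r\subset\Pi$ contain non-empty clopen sets $O_i'$ such that, for $i\ne l$, no element of $O_i'$ is $\tPi$-conjugate to an element of $O_l'$.
\item Let $\tH\subset\tPi$ be an open subgroup. Any non-empty open set $O\subset\tH\cap\Pi$ contains a non-empty clopen set $O'$ such that $gO'g^{-1}\cap O'=\emptyset$ for all $g\in\tPi\setminus\tH$.
\end{enumerate}
\end{lm}

\begin{proof}
Throughout, $N$ denotes an open subgroup of $\Pi$ that is normal in $\tPi$. Put $n=[\Pi:N]$. For a prime $\ell\nmid n$ let $N_\ell=N^{\ab}/\ell$. The map
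\[\theta_\ell:\Pi\to N_\ell,\qquad h\mapsto h^n,\]
is locally constant and $\tPi$-equivariant. For $a\in N$ we have $\theta_\ell(ah)=\theta_\ell(h)+\sum_{i=0}^{n-1}h^i\cdot a$. Hence $\theta_\ell$ maps the coset $Nh$ onto the space of invariants $N_\ell^h$. By the Chinese remainder theorem, the values of $\theta_\ell$ at finitely many primes can be prescribed independently. For a subgroup $N\subset H\subset\Pi$, Schreier's formula gives
\begin{equation}\label{schreier}
\dim N_\ell^H=\dim H^{\ab}/\ell=[\Pi:H]+1.
\end{equation}

(i) Choose cosets $Nh_i\subset O_i$ and distinct primes $\ell_1,\dots,\ell_r$ not dividing $n$. Let $O_i'$ consist of those $h\in Nh_i$ for which $\theta_{\ell_l}(h)\neq0$ exactly when $l=i$.

(ii) \emph{Step 1. Let $H\subset\Pi$ be an open subgroup. A non-empty open set $O\subset H$ contains a non-empty clopen set $O'$ with the following property: if $g\in\tPi$ and $gO'g^{-1}$ meets $O'$, then $g$ normalizes $H$, and $g\in H$ if $g\in\Pi$.}

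Choose $Nh\subset O$. By \eqref{schreier}, for large $\ell$ there is $w\in N_\ell$ whose stabilizer in $\Pi$ is exactly $H$. Take $O'=Nh\cap\theta_\ell^{-1}(w)$. Any $g$ as above fixes $w$, which gives both assertions.

\emph{Step 2. Let $F'/F$ be finite. A non-empty open set $O\subset\Pi$ contains a non-empty clopen set $O'$ such that $gO'g^{-1}$ meets $O'$ only if $g$ maps into $G_{F'}$.}

We may assume that $F'/\bQ$ is Galois. Choose a prime $q$ that splits completely in $F'$, and an elliptic curve $E/F'$ whose $j$-invariant is non-integral at exactly one place above $q$. Potential good reduction is an isogeny invariant. So $\sigma E$ is not isogenous to $E$ over $\oF$ when $\sigma\in G_F\setminus G_{F'}$.

By Belyi's theorem we can choose $Nh\subset O$ so that the complete curve attached to $N$ dominates $E$. Consider the largest quotient of its Jacobian that has connected kernel and is isogenous to a power of $\sigma E$. Let $Y_\sigma\subset\Hom(N,\bF_\ell)$ be the image of $H^1(-,\bF_\ell)$ of this quotient. An element of $\tPi$ above $\sigma$ sends $Y_1$ to $Y_\sigma$. For large $\ell$ we have $\dim Y_1\geq2$ and $Y_1\cap Y_\sigma=0$ for all $\sigma\notin G_{F'}$.

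Let $C$ be the closed subgroup generated by $h$. The characters in $Y_1$ that vanish on the procyclic group $C\cap N$ form a non-zero $C$-stable subspace $Y$. Let $N'\subset N$ be their common kernel and put $H=CN'$. Then $H\cap N=N'$. So the normalizer of $H$ in $\tPi$ preserves $Y$, and hence maps into $G_{F'}$. Apply Step 1 to $H$ and to the set $O\cap H$, which contains $h$.

\emph{Step 3.} Apply Step 1 to $H=\tH\cap\Pi$ to obtain $O''\subset O$. The stabilizer of $O''$ in $\tH$ is open. Let $G_{F'}$ be its image in $G_F$, and apply Step 2 to obtain $O'\subset O''$. If $gO'g^{-1}$ meets $O'$, then $g=\gamma\nu$ with $\gamma\in\Pi$ and with $\nu\in\tH$ stabilizing $O''$. Then $\gamma O''\gamma^{-1}$ meets $O''$, so $\gamma\in H$.
\end{proof}

\begin{pr}\label{gluing}
Let $\Sigma\subset\tPi$ be a closed subgroup and $V$ a finite-dimensional representation of $\Sigma$. Suppose given finitely many open subgroups $\tH_i\subset\tPi$ and $(\Sigma\cap\tH_i)$-equivariant linear maps $\phi_i:V\to\cO(\tH_i\cap\Pi)$ with zero common kernel. Then $V$ embeds $\Sigma$-equivariantly into $\cO(\Pi)$.
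\end{pr}

\begin{proof}
Apply Lemma \ref{identity} to each $\phi_i(V)$, and list $\phi_i$ once for every resulting coset. Now each index $i$ comes with a coset $O_i$. The maps $v\mapsto\phi_i(v)|_{O_i}$ have zero common kernel, and this persists when the $O_i$ are replaced by non-empty open subsets. Shrink them using both parts of Lemma \ref{separation}.

Put $\Sigma_i=\Sigma\cap\tH_i$, and let $\Omega_i$ be the union of the finitely many $\Sigma_i$-conjugates of $O_i$. The clopen sets $g\Omega_ig^{-1}$, for all $i$ and $g\in\Sigma/\Sigma_i$, are pairwise disjoint. Define
\[\phi(v)=\sum_i\ \sum_{g\in\Sigma/\Sigma_i}g\bigl(1_{\Omega_i}\cdot\phi_i(g^{-1}v)\bigr).\]
This map is $\Sigma$-equivariant. It is injective because $\phi(v)$ agrees with $\phi_i(v)$ on $O_i$.
\end{proof}

\section{Tensor products and residues}\label{section residues}

In Sections \ref{section residues}--\ref{section orthogonal} we enlarge $F$ freely. Thus varieties and local systems are defined over some finite extension of $F$, and maps of representations are equivariant for some open subgroup of $G_F$.

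A \emph{triple} $(Z,A,B)$ of dimension $m$ consists of a smooth projective variety $Z$ of pure dimension $m$ and a reduced simple normal crossings divisor $A+B$, such that $B$ is the support of an effective ample divisor. For $m=0$ both divisors are empty. Put
\[M(Z,A,B)=H^m(Z\setminus A,B\setminus A).\]

\begin{lm}\label{residue}
Let $A_1,\dots,A_r$ be the components of $A$.
\begin{enumerate}[(i)]
\item The restriction $M(Z,A-A_i,B)\to M(Z,A,B)$ is injective.
\item The kernel of the residue map
\[M(Z,A,B)\to\bigoplus_iM\bigl(A_i,(A-A_i)|_{A_i},B|_{A_i}\bigr)(-1)\]
has weights $\leq m$.
\end{enumerate}
\end{lm}

\begin{proof}
The variety $Y=Z\setminus B$ is affine. By Artin vanishing, $H^0_c(Y,-)$ is left exact on perverse sheaves. Let $K$ and $K^{(i)}$ be the derived direct images on $Y$ of $\bQ_p[m]$ from the complements of $A$ and of $A-A_i$, respectively. Let $K_i$ be the derived direct image of $\bQ_p[m-1]$ from the complement of $A-A_i$ in $A_i\cap Y$. These sheaves are perverse. Since $A+B$ has normal crossings, extension by zero across $B$ commutes with direct image across $A$. Hence $H^0_c(Y,K)=M(Z,A,B)$, and similarly for $K^{(i)}$ and $K_i$.

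The Gysin sequence $0\to K^{(i)}\to K\to K_i(-1)\to0$ gives (i). No simple constituent of $K^{(i)}$ is supported on $A_i$, whereas each simple constituent of $K/\bQ_p[m]$ is supported on some $A_i$. Therefore $\bigcap_iK^{(i)}=\bQ_p[m]$, and the sequence
\[0\to\bQ_p[m]\to K\to\bigoplus_iK_i(-1)\]
is exact. So the kernel in (ii) is $H^m_c(Y)$, which has weights $\leq m$.
\end{proof}

Let $\cP$ be the class of representations that embed into a finite direct sum of representations $M(Z,A,B)(k)$ with $k\in\bZ$.

\begin{pr}\label{presentation}
Every representation coming from geometry belongs to $\cP$.
\end{pr}

\begin{proof}
The product of two triples is a triple. By the K\"unneth formula, $\cP$ is closed under tensor products. It contains $H^1$ of every smooth projective curve (take $A$ empty and $B$ a point), and hence $H^1$ of every abelian variety.

Next we show that $\cP$ is closed under quotients. Let $W\subset V\in\cP$ and $d=\dim W$. The wedge product gives embeddings
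\[V/W\hookrightarrow\Lambda^{d+1}V\otimes(\det W)^{-1}\hookrightarrow V^{\otimes(d+1)}\otimes(\det W)^{-1}.\]
The irreducible constituents of $W$ occur, up to twist, in the cohomology of smooth projective varieties. So the character $(\det W)^{-1}$ is Hodge--Tate at the places above $p$. Such a character lies in the Tannakian category generated by finite image representations and by $H^1$ of CM abelian varieties \cite[\S6]{fm}. That category is semisimple. After a finite extension, the character is therefore a direct summand of a Tate twist of a tensor product of such groups $H^1$. So it lies in $\cP$, and $V/W$ does too.

It remains to treat $H^i(X,Y)$. We use Nori's cellular complexes \cite[\S9.2]{hms}. Choose a finite affine cover of $X$. Nori's basic lemma gives filtrations by closed subschemes of all intersections of members of the cover, compatible with each other and with $Y$, whose successive relative cohomology is concentrated in the degree equal to the dimension. The \v{C}ech complex of the resulting cellular complexes computes $H^*(X,Y)$. Thus $H^i(X,Y)$ is a subquotient of a direct sum of groups $H^m(X',Y')$, where $X'$ is affine and $X'\setminus Y'$ is smooth of pure dimension $m$.

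By resolution of singularities there are a smooth projective $Z$, a simple normal crossings divisor $A+B_0$ on it, and a proper map $\pi:Z\setminus A\to X'$ that is an isomorphism over $X'\setminus Y'$, with $\pi^{-1}(Y')=B_0\setminus A$. Let $B_1$ be a general very ample divisor. Then $(Z,A,B_0+B_1)$ is a triple, and there is an exact sequence
\[M(Z,A,B_0+B_1)\to H^m(X',Y')\to H^m(X'',X''\cap Y'),\qquad X''=\pi(B_1\setminus A).\]
The last group vanishes, because $X''$ is affine of dimension $<m$.
\end{proof}

\begin{pr}\label{level one}
A representation $V$ of weights $\geq1$ coming from geometry embeds into a finite direct sum of representations $M(Z,A,B)(k)$ with $\dim Z=2k+1$.
\end{pr}

\begin{proof}
Call $\dim Z-2k$ the \emph{level} of $M(Z,A,B)(k)$. Start with an embedding given by Proposition \ref{presentation}. We have $M(\bP^1,[0]+[\infty],[1])(1)=\bQ_p$, and tensoring with this representation lowers the level by one. So we may assume that all summands have level $\leq1$.

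If a summand has level $w\leq0$, apply the residue map to it. By Lemma \ref{residue}(ii) the kernel has weights $\leq0$. It therefore meets $V$ trivially, and we still have an embedding of $V$. The new summands have level $(\dim Z-1)-2(k-1)=w+1$. After finitely many steps all summands have level $1$.
\end{proof}

\section{Lefschetz fibrations}

By a \emph{reflection system} we mean a $\bQ_p$-local system $\bL$ on a dense open subset $U\subset\bA^1$, defined over a number field, with the following properties. It is geometrically absolutely irreducible, it has a non-degenerate symmetric pairing $\bL\otimes\bL\to\bQ_p$, and its local monodromy at some point of $\bA^1$ is a reflection. For any local system $\bL$ on $U$ put
\[h(\bL)=H^1(\bA^1,j_*\bL).\]
This is the space of classes in $H^1(U,\bL)$ that vanish on $I_a$ for all $a\in\bA^1$.

\begin{pr}\label{lefschetz}
Let $(Z,A,B)$ be a triple of dimension $m=2k+1$. There are reflection systems $\bL_1,\dots,\bL_r$ and a map $M(Z,A,B)(k)\to\bigoplus_ih(\bL_i)$ whose kernel has weights $\leq0$.
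\end{pr}

\begin{proof}
\emph{Step 1: the fibration.} Choose an effective divisor $B^+$ with support $B$, so ample that the sections of $\cO_Z(B^+-A)$ generate the $1$-jets at every pair of distinct points. A general section is a rational function $g$ with divisor $A+A'-B^+$, where $A+A'+B$ is reduced with simple normal crossings. By the condition on jets, the critical points of $g$ on $Z\setminus(A\cup B)$ are non-degenerate and have distinct critical values.

By Lemma \ref{residue}(i) we may replace $A$ by $A+A'$. Put $X=Z\setminus A$ and $f=1/g:X\to\bA^1$. The fiber $X_0$ is $B\setminus A$ as a set, so $M(Z,A,B)=H^m(X,X_0)$. Let $S$ be the set of non-zero critical values of $f$, and put $U=\bG_m\setminus S$.

Near every point of $A+B$ there are analytic coordinates in which this divisor is $z_1\cdots z_s=0$ and $f=z_1^{e_1}\cdots z_s^{e_s}$, with all $e_i\ne0$. The vector field $\xi=e_1^{-1}z_1\partial/\partial z_1$ is tangent to the components of $A+B$ and satisfies $\xi f=f$. A partition of unity gives a $C^\infty$ vector field with these two properties on the complement in $Z(\bC)$ of the critical points above $S$. Since $Z(\bC)$ is compact, Ehresmann's argument applies. It shows that $f$ is a locally trivial fibration over $U$, and that near each $a\in S$ it is trivial outside a small ball around the critical point. Let $\Delta$ be a small disc around $0$. Then $X$ is obtained from $f^{-1}(\Delta)$, up to homotopy, by attaching one Lefschetz thimble $\tau_a$ of dimension $m$ for each $a\in S$.

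We claim that $H^*(f^{-1}(\Delta),X_0)=0$. Apply proper base change to $Z\times\bA^1\to\bA^1$, with $X$ embedded as the graph of $f$. It then suffices to check the vanishing after intersecting with a small polydisc $Q$ around any point of $Z$, for small $\Delta$. If the point is not on $B$, the intersection is empty. If it is on $B$, use the coordinates above and scale those $z_i$ with $e_i>0$ down to zero. This homotopy preserves $Q\cap f^{-1}(\Delta)$ and $Q\cap X_0$, and ends inside $X_0$. The claim follows.

\emph{Step 2: the local system.} The degree $m$ cohomology of $X\times\bA^1$ relative to the graph of $f$, pushed forward to $\bA^1$ and twisted by $k$, is a constructible sheaf $\cE$. By Step 1 it is lisse on $U$, and $\cE_t=H^m(X,X_t)(k)$ for $t\in U\cup\{0\}$. Let $\bV$ be the dual of $\cE|_U$. The boundary map
\[\partial:\bV_t=H_m(X,X_t)(-k)\to H_{2k}(X_t)(-k)=H_c^{2k}(X_t)(k)\]
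and the cup product define a symmetric pairing $\bV\otimes\bV\to\bQ_p$. We normalize its sign so that $(\tau_a,\tau_a)=2$. By the Picard--Lefschetz formula for relative cycles \cite[\S6]{lamotke}, the local monodromy at $a\in S$ is
\begin{equation}\label{pl}
v\mapsto v-(v,\tau_a)\tau_a.
\end{equation}

Let $\bV_1\subset\bV$ be spanned by the thimbles and their translates under geometric monodromy. It is the sum of the images of $\gamma-1$, where $\gamma$ runs over all inertia groups above $S$. So it is defined over a number field. Let $\bV_0$ be the radical of the pairing on $\bV_1$, and put $\bL=\bV_1/\bV_0\simeq\bL^\vee$. We obtain an exact sequence
\begin{equation}\label{extension}
0\to\bL\to\bV_1^\vee\to\bV_0^\vee\to0.
\end{equation}
The kernel of $\bV_{1,t}\to H^{2k}_c(X_t)(k)\to H^{2k}(X_t)(k)$ lies in $\bV_{0,t}$. Hence $\bL_t$ is a subquotient of the image of the second arrow, and $\bL$ is pure of weight $0$. By \cite[1.8.1]{weil2}, applied after reduction at almost every place, $\bL^{I_0}$ has weights $\leq0$.

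\emph{Step 3: the map.} Consider the Galois-equivariant maps
\begin{equation}\label{tube}
M(Z,A,B)(k)=\cE_0\to(\bV_1^\vee)^{I_0}\to(\bV_0^\vee)^{I_0}=H^0(U,\bV_0^\vee)\to H^1(U,\bL).
\end{equation}
The first arrow is specialization followed by restriction to $\bV_1$. It is injective, because the thimbles span $H_m(X,f^{-1}(\Delta))$. The second arrow has kernel $\bL^{I_0}$. The equality holds because the reflections \eqref{pl} act trivially on $\bV_0$ and, together with $I_0$, generate the geometric monodromy. The last arrow is the connecting map of \eqref{extension}. It is injective: an invariant functional on $\bV_1$ kills every $\tau_a$ by \eqref{pl}, so $H^0(U,\bV_1^\vee)=0$. Thus the kernel of \eqref{tube} has weights $\leq0$.

The section of $\bV_0^\vee$ attached to an element of $\cE_0$ lifts to $(\bV_1^\vee)^{I_0}$ by construction. For $a\in S$ it lifts to $(\bV_1^\vee)^{I_a}$, because $I_a$ acts through a group of order two. So the image of \eqref{tube} lies in $h(\bL)$.

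Finally we decompose $\bL$. Call the images in $\bL_t$ of the translates of thimbles \emph{roots}. Join two roots if they are not orthogonal or if they lie in the same orbit of geometric monodromy. The spans $\bL_i$ of the connected components of this graph are pairwise orthogonal and span $\bL$. So each is non-degenerate and $\bL=\bigoplus\bL_i$. A non-zero geometrically stable subspace of $\bL_i\otimes\overline{\bQ}_p$ pairs non-trivially with some root. By \eqref{pl} it contains that root, and then the whole component. Hence the $\bL_i$ are geometrically absolutely irreducible. The arithmetic fundamental group permutes the lines spanned by roots, so the $\bL_i$ are defined over a finite extension. They are reflection systems.
\end{proof}

\section{Parity of the rank}

\begin{pr}\label{parity}
For every reflection system $\bL$ there is a reflection system $\bL'$ of odd rank such that $h(\bL)$ embeds into $h(\bL')$.
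\end{pr}

We use Katz's middle convolution \cite[Chapters 2, 3, 5, 6]{katz}. Let $\cK$ be the quadratic Kummer sheaf on $\bG_m$, extended by zero to $\bA^1$. Write $\cK(u)$ for its pullback along a function $u$. Let $\bM$ be a geometrically absolutely irreducible local system of rank $\geq2$ on $U\subset\bA^1$. The two additive convolutions $j_*\bM[1]*_!\cK[1]$ and $j_*\bM[1]*_*\cK[1]$ are perverse, and the image of the first in the second has the form $j_*\MC(\bM)[1]$. We need the following facts.
\begin{enumerate}[(a)]
\item $\MC(\bM)$ is a geometrically absolutely irreducible local system on $U$, with stalk $H^1(\bP^1,j_*(\bM\otimes\cK(z-t)))$ at $z$. The cokernel of the map between the two convolutions is geometrically constant.
\item $\MC(\bM)^\vee\simeq\MC(\bM^\vee)(1)$, and geometrically $\MC(\MC(\bM))\simeq\bM$.
\item For $a\in\bA^1$ there is an isomorphism of $I_a$-modules
\[\MC(\bM)/\MC(\bM)^{I_a}\simeq(\bM/\bM^{I_a})\otimes\cK(t-a).\]
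In particular, $\MC$ exchanges reflections and transvections.
\end{enumerate}

\begin{lm}\label{mc}
For a general point $z\in U$ there is an isomorphism of Galois representations $h(\MC(\bM))\simeq H^1(I_\infty,\bM\otimes\cK(z-t))$. Moreover,
\[\rk\MC(\bM)=\sum_{a\in\bA^1}\dim\bM/\bM^{I_a}-\dim h(\MC(\bM)).\]
\end{lm}

\begin{proof}
By (a) there is an exact sequence
\[0\to j_*\MC(\bM)[1]\to j_*\bM[1]*_*\cK[1]\to Q[1]\to0,\]
where $Q$ is a Galois representation. The middle term has no cohomology on $\bA^1$, by the K\"unneth formula and the vanishing of $H^*(\bA^1,\cK)$. Hence $Q\simeq h(\MC(\bM))$. On the stalks at a general $z$, the first map is
\[H^1(\bP^1,j_*(\bM\otimes\cK(z-t)))\to H^1(\bA^1,j_*(\bM\otimes\cK(z-t))).\]
Its cokernel is $H^1(I_\infty,\bM\otimes\cK(z-t))$, since $H^2$ vanishes by irreducibility. Its target has dimension $\sum_a\dim\bM/\bM^{I_a}$, by the Euler characteristic formula.
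\end{proof}

\begin{proof}[Proof of Proposition \ref{parity}]
Assume that $\rk\bL$ is even. Pull $\bL$ back along $t\mapsto t^2+c$ with $c\in U$. This double cover is ramified over a point of $U$, so it induces a surjection on geometric fundamental groups. The pullback is thus a reflection system, and $h(\bL)$ embeds into its $h$. So we may assume that $\bL$ has reflections at two points $a\neq a'$ of $\bA^1$.

Put $\bM=\MC(\bL)$. It has transvections at $a$ and $a'$, so its rank is at least $2$. By (b) and Schur's lemma, $\MC(\bM)(1)$ is the twist of $\bL$ by a Galois character. Both local systems are self-dual, so this character has order at most two. After a finite extension we therefore have $\bL\simeq\MC(\bM)(1)$.

Choose $b\in U$ and put
\[\bM'=\bM\otimes\cK\bigl((t-a)(t-b)\bigr),\qquad\bL'=\MC(\bM')(1).\]
The function $(t-a)(t-b)$ is a square in $F((1/t))$. So Lemma \ref{mc} gives $h(\bL')\simeq h(\bL)$. In passing from $\bM$ to $\bM'$, the codimension of the inertia invariants changes from $1$ to $\rk\bM$ at $a$, changes from $0$ to $\rk\bM$ at $b$, and is unchanged elsewhere. Hence
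\[\rk\bL'=\rk\bL+2\rk\bM-1\]
is odd. The system $\bL'$ is geometrically absolutely irreducible and self-dual by (a) and (b). Its self-duality is symmetric because its rank is odd. By (c) it has a reflection at $a'$.
\end{proof}

\section{First cohomology of orthogonal local systems}\label{section orthogonal}

We begin with a variant of the standard description of groups containing a reflection; compare \cite[\S4.4]{weil2}.

\begin{lm}\label{group}
Let $L$ be a non-degenerate quadratic space of odd dimension over $\bQ_p$. Let $G\subset O(L)$ be an absolutely irreducible algebraic subgroup that contains a reflection defined over $\bQ_p$. Then $G$ has finite index in its normalizer in $O(L)$. Moreover, $L$ is a direct sum of $G^0$-stable non-degenerate subspaces $Y$ of odd dimension for which $G^0\to SO(Y)$ is surjective.
\end{lm}

\begin{proof}
The group $G$ is reductive. So the Lie algebra of its normalizer is $\fg+\mathfrak{so}(L)^G$, and this equals $\fg$ by Schur's lemma.

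Identify $\mathfrak{so}(L)$ with $\Lambda^2L$ by $(a\wedge b)v=(b,v)a-(a,v)b$. Let $\delta$ be a root of the reflection and put $Y=\bQ_p\delta\oplus\fg\delta$. For $u\in\fg$, the component of $u$ on which the reflection acts by $-1$ is $u\delta\wedge\delta/(\delta,\delta)$. Thus $a\wedge\delta\in\fg$ for all $a\in\fg\delta$. Taking brackets of these elements gives $\Lambda^2Y\subset\fg$.

For $u\in\fg$ and $a\in\fg\delta$ we now have $ua\wedge\delta=[u,a\wedge\delta]-a\wedge u\delta\in\fg$. Applying this operator to $\delta$ shows that $ua\in Y$. So $Y$ is $\fg$-stable. Choose a $\fg$-stable complement $Y'$ to $Y\cap Y^\perp$ in $Y$, and $y\in Y'$ with $(\delta,y)\neq0$. For $a\in Y\cap Y^\perp$ we get $(\delta,y)a=(a\wedge\delta)y\in Y'$, so $a=0$. Hence $Y$ is non-degenerate, and $G^0$ surjects onto $SO(Y)$.

The same holds for the $G$-translates of $Y$, and they span $L$. If $\dim Y$ were even, a maximal torus of $G^0$ would have no non-zero fixed vector in any translate, and hence none in $L$. This is impossible because $\dim L$ is odd. So $\dim Y$ is odd, the translates are irreducible under $G^0$, and $L$ is the direct sum of some of them.
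\end{proof}

\begin{pr}\label{pfaffian}
Let $\bL$ be a reflection system of odd rank on $U$. There is an open subgroup $\tG$ of the arithmetic fundamental group of $U$, with geometric part $\Gamma$, and there are finitely many $\tG$-equivariant maps $H^1(U,\bL)\to\cO(\Gamma)$ with zero common kernel. Here $\tG$ acts on $\cO(\Gamma)$ by conjugation. The common kernel stays zero after restricting functions to any open subgroup of $\Gamma$.
\end{pr}

\begin{proof}
Let $\rho$ be the monodromy representation and $G$ the Zariski closure of the geometric monodromy. The arithmetic monodromy normalizes $G$. By Lemma \ref{group}, $\tG=\rho^{-1}(G^0)$ is open. Restriction embeds $H^1(U,\bL)$ into $\bigoplus H^1(\Gamma,Y)$, the sum being over the subspaces $Y$ of that lemma. It is enough to embed each $H^1(\Gamma,Y)$ into $\cO(\Gamma)$.

Write $\dim Y=2r+1$. For $g\in SO(Y)$, let $\omega(g)\in\Lambda^2Y$ correspond to the skew operator $g-g^{-1}$. Define a regular function on the group $Y\rtimes SO(Y)$ by
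\[\Phi(y,g)=y\wedge\omega(g)^{\wedge r}\in\det Y\simeq\bQ_p.\]
It is non-zero, since $g-g^{-1}$ has rank $2r$ for general $g$. It is invariant under conjugation by $SO(Y)$. The subspace $(g-1)Y$ has dimension at most $2r$, and $\omega(g)$ lies in its exterior square. Therefore $\Phi((g-1)y,g)=0$.

To a continuous cocycle $c:\Gamma\to Y$ attach the function $\gamma\mapsto\Phi(c(\gamma),\rho(\gamma))$. It lies in $\cO(\Gamma)$, because $(c,\rho)$ is a homomorphism to $Y\rtimes SO(Y)$. It depends linearly and $\tG$-equivariantly on $c$, and it is zero for coboundaries.

Suppose that this function vanishes on an open subgroup $\Gamma'$. Then the Zariski closure of $(c,\rho)(\Gamma')$ is a proper subgroup of $Y\rtimes SO(Y)$ that surjects onto $SO(Y)$. Its intersection with $Y$ is a proper $SO(Y)$-stable subspace, so it is zero. Hence $c|_{\Gamma'}$ comes from an algebraic cocycle of the reductive group $SO(Y)$, and is a coboundary. Restriction to $\Gamma'$ is injective on $H^1$, so $c$ is a coboundary.
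\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) is Proposition \ref{necessity}. Assume (iii) and let $\tPi$ act on $V$ through $G_F$. The image of a $\tPi$-equivariant map $V\to\cO(\Pi)$ consists of class functions. So it suffices to verify the hypothesis of Proposition \ref{gluing} with $\Sigma=\tPi$. We may do this for the two summands of $V$ separately.

If $V$ has finite image, take $\tH_i$ to be the kernel of the action. Use a basis of $V^\vee$ to map $V$ to the constant functions.

Suppose that $V$ has weights $\geq1$. By Propositions \ref{level one}, \ref{lefschetz} and \ref{parity}, over a finite extension $V$ embeds into a direct sum of groups $H^1(U,\bL)$ with $\bL$ a reflection system of odd rank. Indeed, the kernels in Proposition \ref{lefschetz} have weights $\leq0$, so their direct sum meets $V$ trivially. Proposition \ref{pfaffian} now gives $\tG_i$-equivariant maps $V\to\cO(\Gamma_i)$ with zero common kernel. Here $\tG_i$ and $\Gamma_i$ are the arithmetic and geometric fundamental groups of a smooth curve $C_i$ over a finite extension of $F$.

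After a further extension, Belyi's theorem gives a dense open subset of $C_i$ that is finite \'etale over $T$. Its fundamental group is an open subgroup $\tH_i\subset\tPi$. There is a homomorphism $\tH_i\to\tG_i$ over $G_F$ that maps $\tH_i\cap\Pi$ onto $\Gamma_i$. Pulling functions back along it gives the required maps $\phi_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
(i) The weights of $V$ are $\geq0$, and they are $\geq i$ if $X$ is smooth. The part $W_0V$ has finite image, because it is computed from the groups $H^0$ of a smooth hypercover. So all the listed representations satisfy condition (iii) of Theorem \ref{main}.

(ii) By symmetry we may assume that $x$ is supported at $0$. As in \cite[Lemma 6.2]{petrov}, consider the monodromy representation $\rho$ of the Legendre family. Its local monodromy at $0$ is unipotent with logarithm $N\neq0$, and $\rho(\Pi)$ is Zariski dense in $SL_2$. The group $G_F$ acts on $N$ through the cyclotomic character. So the non-zero function $u(\gamma)=\tr(N\rho(\gamma))$ spans a copy of $\bQ_p(1)$ in $\cO(\Pi_x)$. Since $SL_2$ is connected, $u$ vanishes on no non-empty open set. Multiplication by $u$ is therefore injective.

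If $V$ comes from geometry, then $V(-k)$ has positive weights for large $k$, and so embeds into $\Cl(\Pi)$. Multiplying this embedding by $u^k$ embeds $V$ into $\cO(\Pi_x)$.
\end{proof}

\section{Variants and questions}

\subsection{The base point $-1$}
We now prove Theorem \ref{minus one}. The examples in its statement come from the automorphisms of $T$, from the polynomials $\beta_n(z)=z^n(n+1-nz)$, and from $1-\beta_n$. Note that $\beta_n'(z)=n(n+1)z^{n-1}(1-z)$ and $\beta_n(-1)=(-1)^n(2n+1)$.

\begin{lm}\label{pointed belyi}
Let $x$ be as in Theorem \ref{minus one}, let $U\subset\bA^1_{\oF}$ be open, and let $s\in U(\oF)$. Some open neighborhood of $s$ in $U$ has a finite \'etale map to $T_{\oF}$ that sends $s$ to $x$.
\end{lm}

\begin{proof}
After composing with $\beta$ and translating, we may assume that $x=-1$ and $s=0$. By \cite[Proposition 3.2]{sz} there is a non-constant $f\in\bQ(z)$ with the following property. The branch points of $f$ and the set $f(\bP^1\setminus U)$ lie in a finite set $R\subset\bP^1(\bQ)$ that does not contain $f(0)$. After a M\"obius transformation we may assume that $f(0)=0$ and $R\subset\{\pm a_1,\dots,\pm a_r\}$, where the $a_i$ are distinct positive rationals.

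Put $a_0=2^e$ and $P(z)=\prod_{i=0}^r(z^2-a_i^2)$. Let $n_0,\dots,n_r$ be coprime integers proportional to the numbers $1/P'(a_i)$. As $e\to\infty$, the $2$-adic valuation of $P'(a_0)$ tends to infinity, while those of the other $P'(a_i)$ stay bounded. So for large $e$, the integer $n_0$ is odd and the other $n_i$ are even. Consider
\[\varphi(z)=\prod_{i=0}^r\Bigl(\frac{z-a_i}{z+a_i}\Bigr)^{n_i}.\]
Its logarithmic derivative is a non-zero multiple of $1/P$. So $\varphi$ is ramified only at the points $\pm a_i$ and $\infty$. It maps $\pm a_i$ into $\{0,\infty\}$, and $\varphi(\infty)=1$, $\varphi(0)=-1$. The restriction of $\varphi\circ f$ to the preimage of $T$ is the required map.
\end{proof}

We again enlarge $F$ freely. Consider the spaces $\cO(\pi_1^{\et}(S_{\oF},s))^{\fin}$, where $S$ is open in an affine space and $s$ is a classical point. Let $\cD$ be the class of finite-dimensional subquotients of finite direct sums of these spaces. Products of varieties show that $\cD$ is closed under tensor products. By Theorem \ref{main} it contains the representations with finite image, and those of positive weights coming from geometry. The next proof refines the induction of \cite[\S8]{petrov}.

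\begin{lm}\label{effective}
Every $H^i(X,Y)$ belongs to $\cD$.
\end{lm}

\begin{proof}
By the last two paragraphs of the proof of Proposition \ref{presentation}, it suffices to treat the untwisted groups $M(Z,A,B)$. We use induction on $m=\dim Z$. The case $m=0$ is clear.

By Lemma \ref{residue}(i) we may add a general divisor to $A$. So we may assume that the sections of $\cO_Z(A)$ generate the $1$-jets at every pair of points. Then $X=Z\setminus A$ is affine. Write $B$ also for $B\cap X$. A general section is a function $f:X\to\bA^1$ with the following properties. Its zero divisor $Z_0\subset Z$ is smooth and transversal to all strata of $A+B$. Its critical points on the closed strata of $(X,B)$ are non-degenerate and do not lie on smaller strata. The critical values are distinct and non-zero. Let $U$ be their complement in $\bA^1$.

Near a point of $Z_0\cap A$ we have $f=z_0/(z_1\cdots z_s)$. The vector field $z_1\cdots z_s\,\partial/\partial z_0$ lifts $\partial/\partial t$ and is tangent to the components of $A+B$. So, as in Proposition \ref{lefschetz}, only the critical points contribute to the topology of $f$. Near a critical point with value $a$ there are coordinates in which
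\[B=\{z_1\cdots z_r=0\},\qquad f=a+z_1+\dots+z_r+z_{r+1}^2+\dots+z_m^2.\]
The homology of a small ball relative to the union of $B$ and a nearby fiber has rank one and lies in degree $m$. So each critical value $a$ contributes one relative thimble $\tau_a$.

Let $\bE$ be the local system on $U$ with stalks $\bE_t=H^m(X,B\cup X_t)$. The $\tau_a$ form a basis of $\bE_0^\vee$. As before, $\bE$ is the restriction of a constructible sheaf on $\bA^1$. The stalk of that sheaf at $a$ is the hyperplane $\tau_a^\perp$ in the nearby stalk. This hyperplane is fixed pointwise by $I_a$ and is stable under the decomposition group. Since $X_t$ is affine of dimension $m-1$, there is an exact sequence
\[0\to\bL\to\bE\to M(Z,A,B)\to0.\]
Here the last term is geometrically constant, and $\bL_0$ is a quotient of $M(Z_0,A|_{Z_0},B|_{Z_0})$. By induction $\bL_0\in\cD$. It suffices to prove that $\bE_0\in\cD$.

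The formula $e\mapsto(\gamma\mapsto\gamma e-e)$ defines an equivariant map
\begin{equation}\label{loops}
\bE_0\to\cO(\pi_1^{\et}(U_{\oF},0))^{\fin}\otimes\bL_0
\end{equation}
with kernel $H^0(U,\bE)$. Let $a$ be a critical value such that $\tau_a$ pairs non-trivially with $H^0(U,\bE)$. Then $I_a$ fixes $\tau_a^\perp$ and a vector outside it, so $\bE$ extends to a local system on $U\cup\{a\}$. The line $\Lambda_a=\bE_a/\tau_a^\perp$ is a quotient of $H^0(U,\bE)\subset\bE_0$. As a constituent of the untwisted cohomology of a pair, it has finite image or positive weight. Hence $\Lambda_a\in\cD$.

The map $\pi(t)=t(t-a)$ is finite \'etale over a neighborhood $S_a$ of $0$ whose preimage lies in $U\cup\{a\}$. We have $(\pi_*\bE)_0=\bE_0\oplus\bE_a$. Send $e\in\bE_0$ to the function whose value at $\gamma$ is the image of $\gamma e$ in $\Lambda_a$. This is an equivariant map
\begin{equation}\label{paths}
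\bE_0\to\cO(\pi_1^{\et}(S_{a,\oF},0))^{\fin}\otimes\Lambda_a.
\end{equation}
Taking $\gamma$ that exchanges the two sheets, we see that a global section killed by \eqref{paths} vanishes on $\tau_a$. So a vector killed by \eqref{loops} and by all the maps \eqref{paths} vanishes on every thimble, and is zero. Thus $\bE_0\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minus one}]
Let $S$ be open in an affine space and $s\in S$. By Zariski's theorem, the intersection of $S$ with a general line through $s$ surjects onto $S$ on fundamental groups. By Lemma \ref{pointed belyi} and extension by zero, $\cO(\pi_1^{\et}(S_{\oF},s))$ therefore embeds into $\cO(\Pi_x)$, equivariantly for an open subgroup of $G_F$.

Put $V=H^i(X,Y)$. By Lemma \ref{effective} there are a finite Galois extension $F'/F$ and a finite-dimensional $G_{F'}$-representation $W\subset\cO(\Pi_x)^{\oplus n}$ that surjects onto $V$. Then $W'=\Ind_{G_{F'}}^{G_F}W$ surjects onto $V$. The restriction of $W'$ to $G_{F'}$ is the direct sum of the translates $\sigma W\subset\cO(\Pi_x)^{\oplus n}$, for $\sigma\in G_F/G_{F'}$. Proposition \ref{gluing}, with $\Sigma=G_F$ and $\tH_i=\Pi_x\rtimes G_{F'}$, embeds $W'$ into $\cO(\Pi_x)$.
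\end{proof}

\subsection{Other curves}
Let $C$ be a smooth affine geometrically connected curve over $F$ with a rational point. Suppose that some connected finite \'etale cover $C'$ of $C_{\oF}$ has a non-constant map to $T_{\oF}$. Then Theorem \ref{main} holds for $C$ in place of $T$. This applies to all pointed affine hyperbolic curves of genus $0$ or $1$. In genus $1$, put the origin at a puncture, pull back along multiplication by $2$, and divide by $\pm1$.

Indeed, Proposition \ref{necessity} is unchanged. Lemma \ref{separation} uses only that the dimension in \eqref{schreier} is positive and grows strictly with the index, and that every elliptic curve is dominated by a cover. In the last paragraph of the proof of Theorem \ref{main}, replace each cover of $T$ by a component of its pullback to $C'$. Then $\tH_i\cap\Pi$ maps onto an open subgroup of $\Gamma_i$. This suffices by the last assertion of Proposition \ref{pfaffian}.

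\subsection{Weight zero}
The results above leave one case open.

\begin{question}
Let $x\in T(F)$ be arbitrary. Is every representation of weights $\geq0$ coming from geometry a subquotient of $\cO(\Pi_x)^{\fin}$? Is this at least true for the groups $H^i(X,Y)$?
\end{question}

By Theorem \ref{main}, a positive answer cannot come from class functions. By Theorem \ref{minus one}, the second assertion would follow from a positive answer to Petrov's question in \cite[\S9.3]{petrov} on Belyi maps with a prescribed value, even if only for the source point $-1$.

\begin{thebibliography}{HMS17}

\bibitem[Ayo]{ayoub} J.~Ayoub, \emph{Anabelian presentation of the motivic Galois group in characteristic zero}, preprint.

\bibitem[Bel79]{belyi} G.~V.~Belyi, \emph{Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem[Buo26]{buonerba} F.~Buonerba, \emph{Belyi maps with bounded ramification and universal curves}, arXiv:2612.27302.

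\bibitem[Del80]{weil2} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[FM95]{fm} J.-M.~Fontaine and B.~Mazur, \emph{Geometric Galois representations}, in Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995.

\bibitem[HMS17]{hms} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[Kat96]{katz} N.~M.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies \textbf{139}, Princeton, 1996.

\bibitem[Laf02]{lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[Lam81]{lamotke} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981).

\bibitem[Mar83]{margulis} G.~A.~Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983).

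\bibitem[Pet21]{petrov} A.~Petrov, \emph{Universality of the Galois action on the fundamental group of $\bP^1\setminus\{0,1,\infty\}$}, arXiv:2109.09301.

\bibitem[Pri09]{pridham} J.~P.~Pridham, \emph{Weight decompositions on \'etale fundamental groups}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Sch11]{schnell} C.~Schnell, \emph{Primitive cohomology and the tube mapping}, Math. Z. \textbf{268} (2011); arXiv:0711.3927.

\bibitem[SZ14]{sz} Z.~Scherr and M.~E.~Zieve, \emph{Separated Belyi maps}, Math. Res. Lett. \textbf{21} (2014); arXiv:1310.2555.

\end{thebibliography}

\end{document}
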